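\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\i}{\mathrm{i}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\lc}{{}^g\nabla}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prp}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newtheorem{ex}{Example}

\numberwithin{equation}{section}

\subjclass[2020]{Primary 53A20; Secondary 53C24}
\keywords{projective structures, conformal connections, geodesic rigidity,
Gauss--Bonnet theorem}

\title[Geodesic rigidity via Stokes' theorem]{Geodesic rigidity of conformal
connections via Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mettler's theorem that, on a closed oriented surface
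of negative Euler characteristic, the unparametrised geodesics of a conformal
connection determine both the connection and the conformal structure it
preserves. The proof consists of a computation along a null vector and an
integration by parts. It uses no twistor space, no holomorphic line bundles and
no existence theorem for elliptic equations.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{Weyl structure} on a surface $\Sigma$ consists of a conformal
structure $[g]$ and a torsion-free connection on $T\Sigma$ preserving $[g]$. Two
connections are \textit{projectively equivalent} if their geodesics agree as
unparametrised curves. In~\cite[Theorem~2]{Met15} Mettler proved that if
$\Sigma$ is closed and oriented with $\chi(\Sigma)<0$, then two Weyl structures
with projectively equivalent connections are equal. The case of Levi-Civita
connections is due to Matveev and Topalov~\cite{MT98,MT00}; see~\cite{Mat18} for
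a short proof of that case, based on a first integral of the geodesic flow.

Mettler's argument identifies the Weyl structures having prescribed geodesics
with holomorphic curves in a twistor space~\cite{Met14}, computes the degree of
their normal bundles from the Cartan connection, and concludes with the
adjunction formula. The simplest proof of the general case known to us, and the
closest to ours, is that of Mettler and Paternain~\cite[\S4]{MP20}. They first
convert the twistor correspondence into a non-linear equation for the Beltrami
differential of one conformal structure relative to the other. This equation
makes the Beltrami differential a holomorphic section, for a modified
$\bar\partial$-operator, of a line bundle of negative degree, so that it
vanishes. The second step rests on the local solvability of the inhomogeneous
Cauchy--Riemann equation.

Here we replace both steps by elementary calculus. Differentiating a metric
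$\hat g$ of the second Weyl structure along a complex null vector of $g$ gives a
linear equation at once (Lemma~\ref{null}). It follows that, wherever $g$ and
$\hat g$ are not proportional, the logarithm of the gap between the eigenvalues
of $\hat g$ with respect to $g$ has Laplacian $-2K$ up to a globally defined
divergence, where $K$ is the Gauss curvature of $g$ (Lemma~\ref{laplace}). An
integration by parts then shows that $g$ and $\hat g$ are proportional
everywhere (Proposition~\ref{rigid}). No information about the zeros of the gap
is required.

Several ingredients have precedents. The obstruction we detect is the same as
in~\cite{Met15,MP20}, and the square of the gap is the function used
in~\cite[\S3.3]{Met15} to study a single connection on the $2$-sphere. For
Levi-Civita connections, Lemma~\ref{null} follows from the classical quadratic
first integral (see~\cite{Mat18}) and corresponds to the holomorphic
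differential of Birkhoff and Kolokoltsov~\cite{Kol83}. Testing an equation
against a truncated logarithm is a standard device of elliptic theory;
compare~\cite{Mos61}.

\section{Geodesics and conformal connections}

In this section we fix notation and recall the classical facts on which the
proof relies. Surfaces are connected, connections are torsion-free connections
on the tangent bundle, and all data are smooth. Tensors and connections are
extended complex-linearly to $T\Sigma\otimes\C$.

\subsection{Projective equivalence}

For a $1$-form $\alpha$ we write
\[
\iota(\alpha)(v,w)=\alpha(v)w+\alpha(w)v.
\]
If $\nabla$ and $\hat\nabla$ are projectively equivalent, then~\cite{Wey21}
\begin{equation}\label{proj}
\hat\nabla=\nabla+\iota(\alpha)
\end{equation}
for some $1$-form $\alpha$. Indeed, the tensor $A=\hat\nabla-\nabla$ is
symmetric, and $A(v,v)$ is a multiple of $v$ because every $v\neq0$ is tangent
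to a common geodesic. In components this reads $A^1(v,v)v^2=A^2(v,v)v^1$. Hence
each polynomial $A^k(v,v)$ is divisible by $v^k$, with a common linear quotient
$2\alpha(v)$, and polarising gives~\eqref{proj}.

\subsection{Weyl structures}

A connection $\nabla$ \textit{preserves} the conformal structure $[g]$, and is
then called a \textit{conformal connection}, if $\nabla g=2\beta\otimes g$ for
some $1$-form $\beta$. This condition does not depend on the choice of $g$ in
$[g]$. With $\lc$ the Levi-Civita connection of $g$ and $\beta^\sharp$ the
vector field $g$-dual to $\beta$, we have
\begin{equation}\label{conf}
\nabla=\lc+g\otimes\beta^\sharp-\iota(\beta).
\end{equation}
To see this, note that the right-hand side is torsion-free and also
differentiates $g$ to $2\beta\otimes g$. If $A$ is the difference of the two
sides, then $g(A(v,w),x)$ is therefore symmetric in $v,w$ and skew in $w,x$, and
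so vanishes.

\subsection{Oriented Riemannian surfaces}

Let $(\Sigma,g)$ be oriented, with area form $\d\mu$, Hodge star $\star$ and
Gauss curvature $K$. To a local positively oriented orthonormal frame
$(e_1,e_2)$ we associate the null vector field $X=e_1+\i e_2$ and the connection
form $\varphi=g(\lc e_1,e_2)$. The structure equations are
\begin{equation}\label{struc}
\lc X=-\i\,\varphi\otimes X,\qquad \d\varphi=-K\,\d\mu.
\end{equation}
For a $1$-form $\xi$ we have $(\star\xi)(e_1)=-\xi(e_2)$ and
$(\star\xi)(e_2)=\xi(e_1)$, so that
\begin{equation}\label{star}
(\star\xi)(X)=\i\,\xi(X),\qquad \xi\wedge\star\xi=|\xi|^2\,\d\mu.
\end{equation}

Besides Stokes' theorem we use two facts about a closed oriented surface
$\Sigma$. The first is the Gauss--Bonnet formula
$\int_\Sigma K\,\d\mu=2\pi\chi(\Sigma)$. The second is that a $2$-form on
$\Sigma$ with integral zero is exact, which is proved with a partition of unity
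and integration in coordinates~\cite[Chapter~17]{Lee13}.

\section{Rigidity of Weyl structures}

Let $([g],\nabla)$ and $([\hat g],\hat\nabla)$ be Weyl structures on an oriented
surface $\Sigma$ whose connections are projectively equivalent. We choose
metrics $g$ and $\hat g$ in the two classes and write
\[
\nabla g=2\beta\otimes g,\qquad
\hat\nabla\hat g=2\hat\beta\otimes\hat g,\qquad
\hat\nabla=\nabla+\iota(\alpha).
\]
Norms, as well as $\sharp$, $\star$, $\d\mu$ and $K$, always refer to $g$.

\subsection{Null vectors and curvature}

On a null vector of $g$ the term $g\otimes\beta^\sharp$ in~\eqref{conf} drops
out. This gives:

\begin{lemma}\label{null}
Let $\gamma=2\hat\beta+4\alpha-4\beta\in\Omega^1(\Sigma)$. Every
$X\in T\Sigma\otimes\C$ with $g(X,X)=0$ satisfies
\[
(\lc_X\hat g)(X,X)=\gamma(X)\,\hat g(X,X).
\]
\end{lemma}

\begin{proof}
By~\eqref{conf}, the tensor $A=\hat\nabla-\lc$ equals
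$g\otimes\beta^\sharp+\iota(\alpha-\beta)$. Thus $A(X,X)=2(\alpha-\beta)(X)X$
and
\[
(\lc_X\hat g)(X,X)=(\hat\nabla_X\hat g)(X,X)+2\hat g\big(A(X,X),X\big)
=\gamma(X)\,\hat g(X,X).\qedhere
\]
\end{proof}

For $X=e_1+\i e_2$ as in~\eqref{struc} and $\hat g_{jk}=\hat g(e_j,e_k)$ we have
\[
\hat g(X,X)=\hat g_{11}-\hat g_{22}+2\i\,\hat g_{12}.
\]
Rotating the frame through an angle $\theta$ multiplies this by
$\e^{-2\i\theta}$. Hence $\rho=|\hat g(X,X)|$ is a well-defined continuous
function on $\Sigma$, namely the gap between the eigenvalues of $\hat g$ with
respect to $g$. It vanishes exactly where $\hat g$ is a multiple of $g$. On the
open set $U=\{\rho>0\}$ the function $u=\log\rho$ is smooth.

\begin{lemma}\label{laplace}
On $U$ we have $\d\star\d u=\d\star\gamma-2K\,\d\mu$.
\end{lemma}

\begin{proof}
Near a point of $U$, rotate the frame so that $\hat g(X,X)=\e^u$.
Lemma~\ref{null} and~\eqref{struc} give
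\[
\gamma(X)\e^u=X(\e^u)-2\hat g(\lc_XX,X)=(\d u+2\i\varphi)(X)\,\e^u.
\]
Multiplying by $\i\e^{-u}$ and using~\eqref{star}, we find that the real
$1$-form $\star\d u-\star\gamma-2\varphi$ vanishes on $X=e_1+\i e_2$. It is
therefore zero. Now apply $\d$ and use $\d\varphi=-K\,\d\mu$.
\end{proof}

\begin{ex}
For functions $a(x)>b(y)>0$, Dini's metrics (see~\cite{Mat18})
\[
g=(a-b)(\d x^2+\d y^2),\qquad
\hat g=\left(\frac1b-\frac1a\right)\left(\frac{\d x^2}{a}+\frac{\d y^2}{b}\right)
\]
have the same unparametrised geodesics. Here $\rho=(a-b)/(ab)^2$ and
$\gamma=-2\,\d\log(ab)$, so Lemma~\ref{laplace} reduces to the familiar formula
$\d\star\d\log(a-b)=-2K\,\d\mu$.
\end{ex}

\subsection{Rigidity of the conformal structure}

The right-hand side in Lemma~\ref{laplace} is smooth on all of $\Sigma$. This
allows us to prove:

\begin{prp}\label{rigid}
If $\Sigma$ is closed and $\chi(\Sigma)<0$, then $[g]=[\hat g]$.
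\end{prp}

\begin{proof}
The $2$-form $\d\star\gamma-2K\,\d\mu$ has integral $-4\pi\chi(\Sigma)>0$. It
therefore equals $c\,\d\mu+\d\sigma$ for a constant $c>0$ and some
$\sigma\in\Omega^1(\Sigma)$, and Lemma~\ref{laplace} becomes
\begin{equation}\label{key}
\d(\star\d u-\sigma)=c\,\d\mu\quad\text{on }U.
\end{equation}
Fix a smooth function $f:\R\to[0,\infty)$ with $f=0$ on $(-\infty,0]$,
$0\le f'\le1$, and $f(s)\to\infty$ as $s\to\infty$. For $t\in\R$ the $1$-form
$f(u+t)(\star\d u-\sigma)$ is supported in $\{\rho\ge\e^{-t}\}$, which is a
compact subset of $U$. By Stokes' theorem and~\eqref{key},
\[
c\int_U f(u+t)\,\d\mu=\int_U f'(u+t)\,\d u\wedge(\sigma-\star\d u).
\]
Pointwise we have
\[
\d u\wedge(\sigma-\star\d u)\le\left(|\d u||\sigma|-|\d u|^2\right)\d\mu
\le\tfrac14|\sigma|^2\,\d\mu.
\]
Since $0\le f'\le 1$, it follows that
\[
c\int_U f(u+t)\,\d\mu\le\frac14\int_\Sigma|\sigma|^2\,\d\mu
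\quad\text{for all }t\in\R.
\]
The right-hand side is finite and independent of $t$. If $U$ were non-empty, the
left-hand side would tend to infinity with $t$, because $f(u+t)\to\infty$
uniformly on any closed disk in $U$. Hence $U$ is empty, that is, $[g]=[\hat g]$.
\end{proof}

Adding Weyl's observation~\cite{Wey21} that a Weyl structure is determined by
its conformal structure together with its geodesics, we
obtain~\cite[Theorem~2]{Met15}:

\begin{thm}\label{main}
On a closed oriented surface $\Sigma$ with $\chi(\Sigma)<0$, two Weyl structures
$([g],\nabla)$ and $([\hat g],\hat\nabla)$ whose connections are projectively
equivalent satisfy $[g]=[\hat g]$ and $\nabla=\hat\nabla$.
\end{thm}

\begin{proof}
By Proposition~\ref{rigid} we may take $\hat g=g$. With $\xi=\hat\beta-\beta$,
equations~\eqref{proj} and~\eqref{conf} give
$g\otimes\xi^\sharp=\iota(\alpha+\xi)$. Evaluating on $(v,v)$ shows that
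$\xi^\sharp$ is a multiple of every non-zero tangent vector $v$. Thus $\xi=0$,
and $\nabla=\hat\nabla$ by~\eqref{conf}.
\end{proof}

The two consequences recorded in~\cite{Met15} follow, the second being the
theorem of Matveev and Topalov.

\begin{cor}
Let $\Sigma$ be closed and oriented with $\chi(\Sigma)<0$. No connection on
$\Sigma$ preserves two distinct conformal structures, and two Riemannian metrics
on $\Sigma$ with the same unparametrised geodesics are constant multiples of
each other.
\end{cor}

\begin{proof}
For the first claim apply Theorem~\ref{main} with $\hat\nabla=\nabla$. For the
second, Theorem~\ref{main} gives $\hat g=\e^{2w}g$ for some function $w$, and
$0=\lc\hat g=2\,\d w\otimes\hat g$. Hence $w$ is constant.
\end{proof}

\begin{rmk}
Theorem~\ref{main} also holds for non-orientable closed surfaces with
$\chi(\Sigma)<0$, as one sees by lifting both Weyl structures to the orientation
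cover.
\end{rmk}

\begin{rmk}
If one is willing to solve a Poisson equation, then $\sigma$ in~\eqref{key} can
be taken to be $\star\d w$ for a smooth function $w$ on $\Sigma$. The function
$u-w$ is then strictly subharmonic on $U$. If $U$ is non-empty, it also attains
a maximum there, since $\e^{u-w}=\rho\,\e^{-w}$ extends continuously by zero to
$\Sigma$. This is another way to finish the proof of Proposition~\ref{rigid}. A
similar normalisation is used for Gaussian thermostats in~\cite[\S6]{AZ14}.
\end{rmk}

\end{document}
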